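\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Isoperimetric fundamental domains by Blaschke selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cesaroni and Novaga that a general
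perimeter functional on a homogeneous metric measure space attains its minimum
among fundamental domains. The concentration compactness lemma is replaced by
one application of Blaschke's selection theorem. The partitions generated by a
minimizing sequence subconverge, as unlabelled families of sets, to an invariant
partition, and a minimizer is obtained by taking one cell from each orbit.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns fundamental domains of least perimeter for a group $G$ acting
on a metric measure space $X$. The model case is the group of deck
transformations of a covering of a closed Riemannian manifold. The difficulty is
that the class of fundamental domains is not closed under local convergence: a
minimizing sequence may split into many pieces which move away from each other.

For closed $3$-manifolds the problem was solved by Choe \cite{choe}, and the case
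of surfaces is studied in \cite{choe,mnpr}. Cesaroni and Novaga
\cite[Theorem 3.2]{cn} proved existence for an axiomatic class of perimeters,
which contains the anisotropic, sub-Riemannian and fractional ones. Their proof
rests on a concentration compactness lemma, adapted from Novaga, Paolini,
Stepanov and Tortorelli \cite{npst} and going back to Almgren \cite{alm}. The same
method is used for varying lattices in \cite{cnfoam,cfn}, and for coverings of
link complements in the recent work of Tissot \cite{tissot}. One cuts each domain
along a fixed tiling, sorts the pieces by mass, and extracts a limit for each
rank. A uniform bound on the tails of the sorted masses shows that no mass is
lost. The ranks are then grouped by an equivalence relation, further limits are
extracted for the classes, and their masses are compared with those of the
pieces. Finally, a volume criterion identifies the union of these limits as a
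fundamental domain.

Here we prove the existence theorem of \cite{cn} without this construction. The
sets of perimeter at most $C$ form a compact metric space, and the partition
$\{gD: g\in G\}$ generated by a fundamental domain is a \emph{subset} of this
space. By Blaschke's theorem, the partitions generated by a minimizing sequence
have a Hausdorff limit along a subsequence. This limit already contains every
limit of translates of the domains, so nothing has to be sorted or tracked. Its
cells are disjoint, and they cover $X$ because a pigeonhole argument would
produce one more cell meeting any uncovered set. The union of one cell from each
orbit is then a minimizer. Since the masses of the limit cells are never added
up, the proof also applies to coverings of manifolds of infinite volume.

Three short ingredients come from \cite{cn,npst}, and are proved again below: the
isoperimetric bound on the small cells, the remark that limits of different
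translates do not overlap, and the final estimate of the perimeter on distant
open sets. Our contribution is the use of the Hausdorff limit in place of
\cite[Lemma 3.4]{cn} and of the volume criterion. Related ideas appear in the
compactification of Mukherjee and Varadhan \cite{mv}, whose points are
collections of orbits of measures, and in the theory of Caccioppoli partitions
(see \cite[Section 4.4]{afp} and \cite{lt}). We do not discuss the regularity
results of \cite{cn}.

\smallskip
Section \ref{secnot} fixes the setting and recalls the selection theorem.
Section \ref{secex} contains the proof. In Section \ref{secrem}, which the proof
does not use, we comment on the hypotheses on the action.

\section{Notation and setting}\label{secnot}

We work in the setting of \cite{cn}. Thus $(X,d)$ is a complete, locally compact
metric space, $\mu$ is a nonzero $\sigma$-finite Radon measure on $X$, and $G$ is
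a countable group of measure-preserving isometries whose action is properly
discontinuous. As in the paragraph preceding \cite[Lemma 3.3]{cn}, we use the
last hypothesis in the form
\begin{equation}\label{proper}
\{g\in G:\ d(gK,K)\le R\}\ \text{ is finite for every compact $K\subseteq X$ and
every $R\ge0$.}
\end{equation}
The usual definition is the case $R=0$. It is equivalent to \eqref{proper} when
closed balls are compact, as is assumed in \cite{npst} and as happens in all the
examples of \cite{cn}. For other spaces the hypothesis has to be read as
\eqref{proper}, since otherwise the theorem is false (Remark \ref{remproper}).

\begin{definition}[Fundamental domain]
A Borel set $D\subseteq X$ is a fundamental domain if $\sum_{g\in G}\chi_{gD}=1$
almost everywhere. The class of these sets is denoted by $\cD$.
\end{definition}

\begin{assumption}\label{ass}
Some fundamental domain has compact closure and negligible boundary.
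\end{assumption}

Let $B$ be the interior of this domain, and let $m=\mu(B)$. Then $B\in\cD$ and
$0<m<+\infty$, and every $D\in\cD$ satisfies
\begin{equation}\label{mass}
\mu(D)=\sum_{g\in G}\mu(D\cap g^{-1}B)=\sum_{g\in G}\mu(gD\cap B)=m.
\end{equation}

We fix precompact open sets $U_1\subseteq U_2\subseteq\cdots$ which cover the
support of $\mu$, for instance finite unions of translates of a precompact open
neighbourhood of $\overline B$. We write $E_k\to E$ if $\chi_{E_k}\to\chi_E$ in
$L^1_{\rm loc}$. On Borel sets modulo null sets, this convergence is induced by
the distance
\[
\rho(E,F)=\sum_{j\ge1}2^{-j}\min\big\{1,\ \mu((E\Delta F)\cap U_j)\big\}.
\]

\subsection{Perimeters}

A perimeter assigns a value $\Per(E,U)\in[0,+\infty]$ to each Borel set $E$ and
each open set $U$, and we put $\Per(E)=\Per(E,X)$. We need the following
properties.
\begin{enumerate}
\item[(P1)] If $E_k\to E$, then $\Per(E,U)\le\liminf_k\Per(E_k,U)$.
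\item[(P2)] $\Per(E,U_j)\to\Per(E)$ as $j\to+\infty$.
\item[(P3)] $\Per(gE,gU)=\Per(E,U)$ for $g\in G$.
\item[(P4)] If $U$ is precompact and $\sup_k\Per(E_k,U)<+\infty$, then a
subsequence of $\chi_{E_k}$ converges in $L^1(U)$.
\item[(P5)] $\Per(E\cup F)\le\Per(E)+\Per(F)$.
\item[(P6)] There is a function $\phi\ge0$, with $\phi(t)\to0$ as $t\to+\infty$,
such that for disjoint open sets $V_1,\dots,V_N$
\[
\sum_{i=1}^N\Per(E,V_i)\le\Per(E)+\mu(E)\max_{i\ne l}\phi(d(V_i,V_l)),
\]
where the last term is absent if $N=1$.
\item[(P7)] There is $c\ge1$ such that $\sum_{g\in G}\Per(gE,B)\le c\,\Per(E)$.
\item[(P8)] There are $\eps>0$ and a function $f\ge0$, with $f(t)/t\to+\infty$ as
$t\to0^+$, such that $\Per(E,B)\ge f(\mu(E\cap B))$ whenever
$\mu(E\cap B)\le\eps$.
\end{enumerate}
By (P1), changing $E$ by a null set does not change $\Per(E,U)$.

Every perimeter in the sense of \cite[Section 2.1]{cn} has these properties.
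Indeed, (P1)--(P5) and (P8) are contained in the axioms (1), (3)--(6) and (8)
there. Axiom (7a), together with monotonicity in $U$, gives (P6) with a smaller
error term. Axiom (7b) says that $\sum_i\Per(E,V_i)\le c\,\Per(E)$ for disjoint
open sets $V_i$ covering almost all of $X$, and for the translates of $B$ this is
(P7).\footnote{Two translates of $B$ meet in an open null set, so they are
disjoint if $\mu$ has full support. In general each $g\overline B$ meets a bounded
number of the others, so, as in \cite{npst}, $G$ splits into finitely many classes
within which the sets $g\overline B$ are disjoint. Applying (7b) to the sets $gB$
of each class, together with the complement of the union of their closures, gives
(P7) with a larger $c$.}

\subsection{Partitions}

By a partition we mean a countable family of sets of positive measure, called
cells, which are disjoint and cover $X$ up to null sets. Cells are taken modulo
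null sets, and they carry no labels.

\begin{definition}
A partition $\cP$ is \emph{free} if $gE\in\cP$ and $gE\ne E$ for all $E\in\cP$ and
all $g\ne\id$.
\end{definition}

If $\cP$ is free and $\{E^i\}_{i\in I}$ consists of one cell from each $G$-orbit,
then every cell equals $gE^i$ for exactly one pair $(g,i)$. Hence
\begin{equation}\label{transversal}
\bigcup_{i\in I}E^i\in\cD.
\end{equation}

To take limits of partitions we use Blaschke's selection theorem (see
\cite[Theorem 7.3.8]{bbi}), in the following form. We include the standard proof.

\begin{lemma}[Selection]\label{selection}
Let $\cP_k$ be nonempty subsets of a compact metric space $\cK$. After passing to
a subsequence, there is a set $\cL\subseteq\cK$ such that
\begin{enumerate}
\item[(a)] every point of $\cL$ is the limit of a sequence $T_k\in\cP_k$;
\item[(b)] every cluster point of a sequence $T_k\in\cP_k$ belongs to $\cL$.
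\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\operatorname{dist}(\cdot,\cP_k)$ are $1$-Lipschitz and uniformly
bounded, so a subsequence converges uniformly by the Arzel\`a--Ascoli theorem. The
zero set $\cL$ of the limit satisfies (a) and (b).
\end{proof}

\section{Existence of isoperimetric fundamental domains}\label{secex}

\begin{definition}
A fundamental domain is \emph{isoperimetric} if its perimeter equals
\[
\lambda=\inf_{D\in\cD}\Per(D).
\]
\end{definition}

\begin{theorem}[Cesaroni--Novaga]\label{main}
In the setting of Section \ref{secnot}, the infimum $\lambda$ is attained.
\end{theorem}

If $\lambda=+\infty$, then $B$ is a minimizer. Otherwise, choose $D_k\in\cD$ and
$C\in(0,+\infty)$ with $\Per(D_k)\to\lambda$ and $\Per(D_k)\le C$. By (P4),
applied on each $U_j$, and by (P1), the space
\[
\cK=\{E:\ \Per(E)\le C\}
\]
is compact for the distance $\rho$. By (P3), the partitions
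$\cP_k=\{gD_k:\ g\in G\}$ are subsets of $\cK$. We pass to the subsequence given by
Lemma \ref{selection}, and we let $\cP$ be the family of those sets in $\cL$ which
have positive measure.

\begin{lemma}[Limit partition]\label{limit}
The family $\cP$ is a free partition.
\end{lemma}

\begin{proof}
Let $E,F\in\cP$ and write, by (a), $E=\lim_k g_kD_k$ and $F=\lim_k h_kD_k$. If
$\mu(E\cap F)>0$, then for large $k$ we have $\mu(g_kD_k\cap h_kD_k)>0$, which
forces $g_k=h_k$; hence $E=F$. So the sets in $\cP$ are disjoint, and there are
countably many of them because $\mu$ is $\sigma$-finite. For $g\in G$, the set
$gE=\lim_k gg_kD_k$ lies in $\cP$ by (b). If $gE=E$, the argument just given shows
that $gg_k=g_k$ for large $k$, that is, $g=\id$.

It remains to show that $\cP$ covers almost all of $X$. By invariance, it is
enough that the set $A=B\setminus\bigcup_{E\in\cP}E$ be null. Suppose that
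$a=\mu(A)>0$, and choose $\eta\in(0,\eps]$ such that $t\le\frac{a}{2cC}f(t)$ for
$0\le t\le\eta$. Call a cell $T\in\cP_k$ small if $\mu(T\cap B)\le\eta$. By (P8)
and (P7),
\[
\sum_{T\in\cP_k\text{ small}}\mu(T\cap B)
\le\frac{a}{2cC}\sum_{g\in G}\Per(gD_k,B)\le\frac a2.
\]
The other cells of $\cP_k$ therefore cover at least half of $A$, and there are at
most $m/\eta$ of them. So one of them, say $T_k$, satisfies
$\mu(T_k\cap A)\ge a\eta/(2m)$. A cluster point of $T_k$ in $\cK$ satisfies the
same inequality, and thus lies in $\cP$ by (b). This contradicts the definition
of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose one cell $E^i=\lim_k g^i_kD_k$, $i\in I$, from each orbit of $\cP$. By
Lemma \ref{limit} and \eqref{transversal}, $D=\bigcup_{i\in I}E^i$ is a
fundamental domain. We show that $\Per(D)\le\lambda$.

Fix a finite set $J\subseteq I$ and a precompact open set $U$, and put
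$V^i_k=(g^i_k)^{-1}U$. For $i\ne l$ the sequence $g^i_k(g^l_k)^{-1}$ takes no value
$g$ infinitely often, since this would give $E^i=gE^l$. Hence, by \eqref{proper},
\[
d(V^i_k,V^l_k)=d\big(U,\ g^i_k(g^l_k)^{-1}U\big)\to+\infty
\qquad\text{as }k\to+\infty.
\]
Using (P1) and (P3), and then (P6) and \eqref{mass}, we get
\begin{equation}\label{lsc}
\sum_{i\in J}\Per(E^i,U)\le\liminf_k\sum_{i\in J}\Per(D_k,V^i_k)
\le\lim_k\Per(D_k)=\lambda.
\end{equation}
Take $U=U_j$ and let $j\to+\infty$. By (P5) and (P2),
\[
\Per\Big(\bigcup_{i\in J}E^i\Big)\le\sum_{i\in J}\Per(E^i)\le\lambda.
\]
As $J$ increases to $I$ these unions converge to $D$, and (P1) gives
$\Per(D)\le\lambda$.
\end{proof}

\section{The hypotheses on the action}\label{secrem}

The covering argument in Lemma \ref{limit} takes place inside the single open set
$B$. For the Riemannian perimeter, this makes Assumption \ref{ass} unnecessary.
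The case of a link complement in $\R^3$ was treated in \cite[Theorem 1.1]{tissot}
by adapting the method of \cite{cn}.

\begin{proposition}
Let $M$ be a connected Riemannian manifold of dimension $n\ge2$ without boundary,
possibly incomplete or of infinite volume. Let $X\to M$ be a normal covering with
deck group $G$. Then the Riemannian perimeter of $X$ attains its infimum on $\cD$.
\end{proposition}

\begin{proof}
The class $\cD$ is nonempty: split $M$ into countably many Borel sets, each
contained in an evenly covered ball, and lift each of them to one sheet.
Properties (P1)--(P5) are standard, for any exhaustion $U_j$ of $X$ by precompact
open sets. So we may assume $\lambda<+\infty$ and define $\cP$ as before.

Let now $B\subseteq X$ be any small geodesic ball whose translates are disjoint,
and let $m=\mu(B)$. Then (P7) holds with $c=1$, because $\Per(E,\cdot)$ is a
measure. The relative isoperimetric inequality gives (P8) with $\eps=m/2$ and
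$f(t)=\gamma t^{(n-1)/n}$, for some $\gamma>0$. The proof of Lemma \ref{limit}
shows that $\cP$ covers almost all of $B$. Countably many such balls cover $X$, so
$\cP$ is a free partition. Finally, the sets $V^i_k$, $i\in J$, are disjoint for
large $k$, by the case $R=0$ of \eqref{proper}. As $\Per(D_k,\cdot)$ is a measure,
this suffices for \eqref{lsc}, and we conclude as before.
\end{proof}

\begin{remark}\label{remproper}
For a general perimeter, the case $R=0$ of \eqref{proper} is not enough. Let
$X=\Z$, with the counting measure and with $d(x,y)=1$ for all $x\ne y$, and let
$G=2\Z$ act by translations. Compact sets are finite, so \eqref{proper} holds for
$R=0$, and Assumption \ref{ass} holds with $B=\{0,1\}$. Put
$\Per(E,U)=p(E\cap U)$, where
\[
p(\emptyset)=0,\qquad p(\{x\})=5,\qquad p(\{x,y\})=8+\frac1{|x-y|},\qquad
p(E)=7+\#E\ \text{ if }\#E\ge3.
\]
Adding a point to a finite set with $0$, $1$, $2$ or more elements increases $p$
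by $5$, by a number in $[3,4]$, by a number in $[1,2]$, or by $1$, respectively.
Hence $p$ is increasing and submodular. It is lower semicontinuous, since $p(E)$
is the supremum of $p$ over the finite subsets of $E$, and it satisfies
$\#E\le p(E)\le5\,\#E$. It follows that (P1)--(P8), and also the axioms of
\cite{cn}, hold with $\phi=5\chi_{(-\infty,1]}$, $c=5$, $\eps=1$ and
$f(t)=\sqrt t$. The fundamental domains are the pairs $\{x,y\}$ with $x-y$ odd.
Thus $\lambda=8$, and the infimum is not attained.
\end{remark}

\end{document}
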